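\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\epsilon}
\newcommand{\ph}{\phi^{\perp}}
\newcommand{\hf}[1]{\tfrac{#1}{2}}

\title{Determinant formulas for the six- and eight-vertex models with a non-diagonal reflecting end on an arbitrary rectangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the six- and eight-vertex models on a $2M\times N$ lattice with a generic non-diagonal reflecting end and domain walls of three independent heights on the other sides. The partition function is a single determinant of size $\min(M,N)$ whenever the bottom and top heights are zeros of a function attached to the K-matrix. We also prove converse statements. For $M\ge N\ge2$ they determine exactly which heights admit a determinant of Tsuchiya type.
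\end{abstract}

\section{Introduction}

Korepin \cite{Kor} defined the six-vertex model with domain wall boundary conditions, and Izergin \cite{Ize} evaluated its partition function as a determinant. Tsuchiya \cite{Tsu} found the analogue for a $2N\times N$ lattice with a reflecting end \cite{Skl} described by a diagonal K-matrix. These determinants are basic tools for scalar products in spin chains and for the enumeration of alternating sign matrices \cite{Kup}.

For a non-diagonal K-matrix, Yang, Chen, Feng, Hao, Hou, Shi and Zhang \cite{Y1} obtained a determinant by building the boundary states from Baxter's intertwining vectors. The eight-vertex version is in \cite{Y2}, and the corresponding face models were solved by Filali and Kitanine \cite{FK} and Filali \cite{Fil}. In these works the lattice is $2N\times N$ and every boundary state is fixed by the K-matrix. Rectangles with a triangular K-matrix were treated by Foda and Zarembo \cite{FZ} for rational weights and by Hietala \cite{Hie} for trigonometric weights. Recently Belliard and Pimenta \cite{BP} solved the \emph{rational} model on any rectangle with a general K-matrix. They allow an arbitrary wall opposite the reflecting end and take eigenvectors of the K-matrix on the top and bottom.

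Here we consider trigonometric and elliptic weights on any $2M\times N$ lattice. The bottom, top and side walls have independent heights $a$, $b$ and $s$. The K-matrix is encoded by a function $\kappa$ with four zeros, which we call roots. If $a$ and $b$ are roots, we obtain a single determinant for all $M$, $N$ and $s$ (Theorems \ref{T1} and \ref{T2}). This is the trigonometric and elliptic counterpart of \cite{BP}.

One would like such a formula for all heights. We show that this is impossible within the class of determinants of Tsuchiya type, defined in section 6. For $M\ge N\ge2$, apart from completely factorized cases, such a formula exists if and only if
\begin{equation}\label{cond}
\kappa(a)\,\kappa(s_+)=\kappa(b)\,\kappa(s_-)=0,\qquad s_\pm=s\pm(M-N+1)\eta ,
\end{equation}
where $\eta$ is the crossing parameter (Theorem \ref{T3}, which excludes finitely many K-matrices). The model of \cite{Y1} is one point of this locus. For $2\le M<N$ and generic $s$, a non-zero partition function is of Tsuchiya type if and only if $a$ and $b$ are roots (Theorem \ref{T4}).

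We use the vertex-face correspondence \cite{Bax} and recursions of Izergin--Korepin type. Section 4 is a short form of Sklyanin's separation of variables, developed for the open XYZ chain in \cite{FN}. Our determinants have the shape familiar from scalar products of separate states \cite{KMNT,NT} and from duality transformations of type $BC$ \cite{KMN}. The functions $\Psi^\pm$ of section 5 are partition functions on a triangle, of the kind studied in \cite{Kup,GGMW}. Pl\"ucker relations for domain wall partition functions appear in \cite{FWZ}.

Section 2 defines the model, section 3 derives its symmetries and a recursive relation, and section 4 triangularizes the creation operators. The determinant formulas are in section 5 and their converses in section 6. Section 7 concludes, and two appendices contain the inductive proofs.

\section{Vertex models with a reflecting end}

\subsection{The R-matrix and the intertwining vectors}

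Let $q=e^{i\pi\tau}$ with $\operatorname{Im}\tau>0$, let $\Lambda=\pi\mathbb Z+\pi\tau\mathbb Z$, and fix $\eta\notin\Lambda$. In terms of Jacobi's theta functions, put $\vartheta_k(z)=\theta_k(z|2\tau)$ and
\[
[z]=\frac{\theta_1(z|\tau)}{2q^{1/4}},\qquad [x\pm y]=[x+y][x-y],\qquad [z]_n=\prod_{l=0}^{n-1}[z+l\eta].
\]
With $h(z)=\theta_4(z|\tau)^2/\theta_4(0|\tau)^2$ and $X(z)=[z]^2/h(z)$ we have
\begin{equation}\label{aff}
[x\pm y]=h(x)h(y)\bigl(X(x)-X(y)\bigr).
\end{equation}
The functions $e^{(n)}_k=h^{n-1}X^{k-1}$, $1\le k\le n$, therefore satisfy
\[
\det\bigl(e^{(n)}_k(z_j)\bigr)=\Delta(z):=\prod_{j<l}[z_l\pm z_j].
\]
They form a basis of the space $\Theta_{n-1}$ of even entire functions with the quasi-periodicity of $[z]^{2n-2}$. An element of $\Theta_n$ is determined by its values at $n+1$ points with distinct values of $X$.

Let $V=\mathbb C^2$. Baxter's R-matrix on $V\otimes V$ is
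\[
R(u)=\frac{1}{q^{1/4}\theta_2(0|\tau)\vartheta_4(0)}
\begin{pmatrix}r_1&0&0&r_4\\0&r_2&r_3&0\\0&r_3&r_2&0\\r_4&0&0&r_1\end{pmatrix},
\qquad
\begin{aligned}
r_1&=\vartheta_4(\eta)\vartheta_4(u)\vartheta_1(u+\eta),\\
r_2&=\vartheta_4(\eta)\vartheta_1(u)\vartheta_4(u+\eta),\\
r_3&=\vartheta_1(\eta)\vartheta_4(u)\vartheta_4(u+\eta),\\
r_4&=\vartheta_1(\eta)\vartheta_1(u)\vartheta_1(u+\eta).
\end{aligned}
\]
It solves the Yang--Baxter equation, is symmetric, and commutes with $\sigma^y\otimes\sigma^y$ and with the permutation $\Pi$. Moreover
\begin{equation}\label{Rprop}
R(0)=[\eta]\Pi,\qquad R(-\eta)=[\eta](\Pi-1),\qquad \sigma_1^yR_{12}(u)^{t_1}\sigma_1^y=-R_{12}(-u-\eta).
\end{equation}

For $w=(w^1,w^2)^t\in V$ put $w^\perp=(w^2,-w^1)$. The intertwining vector $\phi(x)=(\vartheta_2(x),\vartheta_3(x))^t/(2q^{1/4})$ is even in $x$, never vanishes, and satisfies
\begin{equation}\label{pair}
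\ph(x)\phi(y)=[\hf{x+y}][\hf{x-y}].
\end{equation}
Subscripts on $\phi$ indicate tensor factors. We need three vertex-face relations:
\begin{align}
R_{12}(u-v)\,\phi_1(x+u)\phi_2(x+v-\eta)&=[u-v+\eta]\,\phi_1(x+u-\eta)\phi_2(x+v),\label{V1}\\
\ph_1(x+u)\ph_2(x+v-\eta)\,R_{12}(u-v)&=[u-v+\eta]\,\ph_1(x+u-\eta)\ph_2(x+v),\label{V2}\\
\ph_1(x+u)\,R_{12}(u-v)\,\phi_2(x+v)&=[u-v]\,\phi_2(x+v-\eta)\,\ph_1(x+u+\eta).\label{V3}
\end{align}
The first is Baxter's \cite{Bax}. The second follows from it by transposition, and the third by the crossing relation in \eqref{Rprop}.

\subsection{The K-matrix}

Choose $\mu_1,\dots,\mu_4$, distinct modulo $2\Lambda$, with $\mu_1+\dots+\mu_4=0$. Set
\[
\kappa(x)=\prod_{r=1}^4[\hf{x-\mu_r}],\qquad \ell_r(u)=[u-\hf{\mu_r+\mu_3}][u-\hf{\mu_r+\mu_4}]\quad(r=1,2),
\]
so that $\ell_2(u)=\ell_1(-u)$. A \emph{root} is a zero of $\kappa$. Define
\[
K(u)=\frac{\ell_1(u)\,\phi(\mu_1+u)\ph(\mu_2-u)-\ell_2(u)\,\phi(\mu_2+u)\ph(\mu_1-u)}{[\hf{\mu_1-\mu_2}]}.
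\]
Then
\begin{equation}\label{K1}
\ph(x+u)K(u)\phi(x-u)=[2u]\,\kappa(x).
\end{equation}
Indeed, by \eqref{pair} the left side has the quasi-periodicity of $\kappa$ and vanishes at every $\mu_r$. The constant is read off at $x=2u-\mu_1$.

For a root $x$, \eqref{K1} gives
\begin{equation}\label{K2}
K(u)\phi(x-u)=k_x(u)\phi(x+u),\qquad \ph(x+u)K(u)=k_x(-u)\ph(x-u),
\end{equation}
with $k_x(u)=\kappa(2u-x)/[u-x]$. The two factors are found by using \eqref{K1} at the points $2u-x$ and $-2u-x$. Thus \eqref{K1} determines $K$, which is symmetric in the $\mu_r$. Also $K(0)$ is a scalar and $K(u)K(-u)=k_{\mu_1}(u)k_{\mu_1}(-u)$.

The matrix $K$ is the three-parameter solution \cite{IK,Y2} of the reflection equation
\begin{equation}\label{RE}
R_{12}(u_1-u_2)K_1(u_1)R_{12}(u_1+u_2)K_2(u_2)=K_2(u_2)R_{12}(u_1+u_2)K_1(u_1)R_{12}(u_1-u_2).
\end{equation}
This can be checked directly: by \eqref{V1} and \eqref{K2}, the two sides agree on the four vectors $\phi_1(\mu_r-\eta-u_1)\phi_2(\mu_r-u_2)$, which generically form a basis.

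\subsection{The model and its boundary states}

The $N$ columns carry parameters $\xi_j$, and the $M$ double rows carry parameters $u_i$. We write $v=u+\eta/2$ and $v_i=u_i+\eta/2$. The double-row monodromy matrix and the creation operator of height $t$ are
\begin{gather*}
\T_0(u)=R_{0N}(u-\xi_N)\cdots R_{01}(u-\xi_1)\,K_0(u)\,R_{10}(u+\xi_1)\cdots R_{N0}(u+\xi_N),\\
\B_N(u|t)=\ph_0(t+u)\,\T_0(u)\,\phi_0(t-u).
\end{gather*}
The domain walls of heights $a$ and $b$ are
\[
|a\rangle=|a;\xi\rangle=\bigotimes_{j}\phi\bigl(a+\xi_j-(j-1)\eta\bigr),\qquad
\langle b|=\langle b;\xi|=\bigotimes_{j}\ph\bigl(b+\xi_j+(j-1)\eta\bigr).
\]
The partition function is
\begin{equation}\label{Z}
Z_{M,N}=Z_{M,N}(a,b,s)=\langle b|\,\B_N(u_M|t_M)\cdots\B_N(u_1|t_1)\,|a\rangle,\qquad t_i=s+(M+1-2i)\eta .
\end{equation}
Row $1$ is the bottom row. With $s_\pm$ as in \eqref{cond}, we abbreviate
\[
A=\hf{s_++a},\qquad \alpha=\hf{s_+-a},\qquad B=\hf{b+s_-},\qquad \beta=\hf{b-s_-}.
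\]
These depend on the size of the lattice only through $M-N$. For $\e=\pm$ we also put
\[
P_j^\e(u)=[u+\e\xi_j][u-\e\xi_j+\eta]=[v\pm(\xi_j-\e\eta/2)].
\]

\subsection{The six-vertex model}

Give each of $a,b,s,\mu_r$ a sign, called its \emph{sheet}, with two of the $\mu_r$ on each sheet. Replace a height $x$ on sheet $\e$ by $x+\e\pi\tau/2$, and let $q\to0$. Then $R$ becomes the six-vertex R-matrix with weights $\sin(u+\eta)$, $\sin u$, $\sin\eta$, and
\[
q^{1/4}\phi(x+\e\pi\tau/2)\to\tfrac12(e^{-i\e x},1)^t,\qquad [z]\to\sin z,\qquad q^{1/2}[z+\e\pi\tau/2]\to\tfrac{i\e}2e^{-i\e z}.
\]
Also $h\to1$ and $X\to\sin^2$. So every bracket is to be read as a sine or, if its argument is shifted, as a nowhere vanishing exponential.

Each of $\ph\phi$, $K$, $k_x$ carries a factor $q^{-1/2}$, and $\kappa$ carries $q^{-1}$. The identities below are homogeneous in these factors, so they pass to the limit. The non-vanishing arguments of section 6 and Appendix B apply to the limit as written. \emph{All our theorems are thus statements about both models.}

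Take $\mu_1=2\lambda_1$, $\mu_2=2\lambda_2$ on the sheet $+$ and $\mu_3=2\zeta$. By \eqref{K2}, $K$ is then a scalar multiple of the K-matrix of \cite{Y1}. Up to normalization, the model of \cite{Y1} is
\begin{equation}\label{yang}
M=N,\qquad a=\mu_2,\qquad s_-=\mu_1,\qquad b=\mu_2+2\eta .
\end{equation}

\section{Partition function in terms of the creation operators}

\subsection{Symmetries}

The matrix $\T$ also satisfies \eqref{RE} \cite{Skl}. Place that relation between $\ph_1(t+u_1)\ph_2(t+u_2-\eta)$ and $\phi_1(t-u_1)\phi_2(t+\eta-u_2)$. Using \eqref{V1}--\eqref{V3}, we get
\begin{equation}\label{comm}
\B_N(u_1|t-\eta)\B_N(u_2|t+\eta)=\B_N(u_2|t-\eta)\B_N(u_1|t+\eta).
\end{equation}
Hence $Z_{M,N}$ is symmetric in the $u_i$. It is also symmetric in the $\xi_j$. Indeed, $R_{j,j+1}(\xi_j-\xi_{j+1})$ exchanges two adjacent columns by the Yang--Baxter equation, and by \eqref{V1}, \eqref{V2} both walls absorb it with the same factor.

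Next take adjoints in \eqref{Z} with respect to the form $w^\perp w'$. The R-matrix is self-adjoint, and the adjoint of $K$ satisfies \eqref{K1} with $-\kappa(-x)$ in place of $\kappa(x)$. As $\phi$ is even, this gives the \emph{mirror symmetry}
\begin{equation}\label{mirror}
Z_{M,N}(\xi;a,b,s;\mu)=(-1)^NZ_{M,N}(-\xi;-b,-a,-s;-\mu),
\end{equation}
which exchanges top and bottom.

\subsection{Removing a column}

Apply \eqref{V1}--\eqref{V3} to the two vertices of column $N$. This gives
\begin{align}
\B_N(u|t)\,\phi_N(t+\eta+\xi_N)&=P_N^-(u)\,\phi_N(t-\eta+\xi_N)\,\B_{N-1}(u|t+\eta),\label{C1}\\
\ph_N(t-\eta+\xi_N)\,\B_N(u|t)&=P_N^+(u)\,\B_{N-1}(u|t-\eta)\,\ph_N(t+\eta+\xi_N).\label{C2}
\end{align}
Let $\T_{[l]}$ be the double-row matrix of columns $1,\dots,l-1$, with the space $l$ as its auxiliary space. From $R(0)=[\eta]\Pi$ and \eqref{V3},
\begin{align}
\B_N(-\xi_N|t)&=-[\eta][2\xi_N]\;\phi_N(t-\eta+\xi_N)\cdot\ph_N(t+\eta-\xi_N)\,\T_{[N]}(-\xi_N),\label{Rm}\\
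\B_N(\xi_N|t)&=[\eta][2\xi_N]\;\T_{[N]}(\xi_N)\,\phi_N(t-\eta-\xi_N)\cdot\ph_N(t+\eta+\xi_N).\label{Rp}
\end{align}
If $a$, respectively $b$, is a root, then repeated use of \eqref{V1}, \eqref{V2} and \eqref{K2} gives
\begin{align}
\T_0(u)\,\phi_0(a-N\eta-u)|a\rangle&=k_a(u)\prod_j[u+\eta\pm\xi_j]\;\phi_0(a-N\eta+u)|a\rangle,\label{Em}\\
\langle b|\ph_0(b+N\eta+u)\,\T_0(u)&=k_b(-u)\prod_j[u+\eta\pm\xi_j]\;\langle b|\ph_0(b+N\eta-u).\label{Ep}
\end{align}

Now set $u_1=-\xi_N$. By \eqref{Rm}, the bottom row leaves the vector $\phi(t_2+\eta+\xi_N)$ in column $N$. By \eqref{C1} this vector passes through the other rows, and these become the rows of $Z_{M-1,N-1}$ with the same $s$. It reaches the top as $\phi(s_--(N-1)\eta+\xi_N)$, where it produces the factor
\begin{equation}\label{top}
[B+\xi_N][\beta+(N-1)\eta].
\end{equation}
If $a$ is a root, \eqref{Em} evaluates the rest of the bottom row. The top row at $u_M=\xi_N$ is treated in the same way with \eqref{Rp}, \eqref{C2} and \eqref{Ep}.

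To state the result, put
\begin{equation}\label{w}
w_-(\xi)=g_-(\xi)[B+\xi],\qquad w_+(\xi)=g_+(\xi)[A+\xi],
\end{equation}
where
\begin{equation}\label{g1}
g_-(\xi)=k_a(-\xi)[A-\xi]\ \text{ if }\kappa(a)=0,\qquad g_+(\xi)=k_b(-\xi)[B-\xi]\ \text{ if }\kappa(b)=0 .
\end{equation}
Let $\e=-$ and $\kappa(a)=0$, or $\e=+$ and $\kappa(b)=0$. At $u_1=u=\e\xi_N$ we have shown
\begin{multline}\label{rec}
Z_{M,N}=[\eta][2u]\,w_\e(\xi_N)\,[\alpha+(N-1)\eta][\beta+(N-1)\eta]\\
\times\prod_{j<N}[u+\eta\pm\xi_j]\prod_{i\ge2}P_N^\e(u_i)\;Z_{M-1,N-1}.
\end{multline}
The initial values, valid for all heights, are
\begin{equation}\label{init}
Z_{M,0}=\prod_{i=1}^M[2u_i]\,\kappa(t_i),\qquad Z_{0,N}=[\hf{b-a}]_N\prod_{j=1}^N[\hf{a+b}+\xi_j].
\end{equation}

\section{Triangular basis}

For $\e=(\e_1,\dots,\e_N)\in\{\pm\}^N$ put $P_\e(u)=\prod_jP_j^{\e_j}(u)$.

\begin{Lemma}\label{L1}
For generic $\xi$ and all $a,b,s$ there are coefficients $c_\e$, independent of the $u_i$, such that
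\begin{equation}\label{exp}
Z_{M,N}=\sum_\e c_\e\prod_{i=1}^M[2u_i]P_\e(u_i).
\end{equation}
In particular, for all $\xi$, $Z_{M,N}/[2u_i]$ lies in $\Theta_N$ as a function of $v_i$, and $Z_{M,N}=0$ when $(u_1,u_2)=(\xi_j,-\xi_j)$.
\end{Lemma}

\begin{proof}
Choose vectors $\chi(y)$ with $\ph(y)\chi(y)=1$. Define bases of $V^{\otimes N}$ recursively by
\[
|\e',-;x\rangle=|\e';x+\eta\rangle\otimes\phi(x+\xi_N),\qquad |\e',+;x\rangle=|\e';x-\eta\rangle\otimes\chi(x+\xi_N).
\]
By \eqref{C1}, \eqref{C2} and \eqref{K1}, the matrix of $\B_N(u|t)$ from the basis at $t+\eta$ to the basis at $t-\eta$ is triangular. Its diagonal entries are $[2u]\,\kappa(t-\eta\sum_j\e_j)\,P_\e(u)$.

Take $s$ and $u_0$ generic, and put $D_t(u)=\B_N(u_0|t)^{-1}\B_N(u|t)$. Relation \eqref{comm} gives $D_{t-2\eta}(u)\B_N(u_0|t)=\B_N(u_0|t)D_t(u)$. So the product of operators in \eqref{Z} equals
\[
\B_N(u_0|t_M)\cdots\B_N(u_0|t_1)\;D_{t_1}(u_M)\cdots D_{t_1}(u_1).
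\]
The case $M=2$ and \eqref{comm} show that the $D_{t_1}(u)$ commute. They are triangular, and their diagonal entries $[2u]P_\e(u)/([2u_0]P_\e(u_0))$ are distinct functions of $u$. Hence they are simultaneously diagonalizable, which gives \eqref{exp}. The remaining assertions, and the case of special $s$, follow by continuity.
\end{proof}

\section{Determinant representations of the partition function}

\subsection{The determinants}

We supplement \eqref{g1} by
\begin{equation}\label{g2}
g_-(\xi)=k_{s_+}(\xi)[A+\xi]\ \text{ if }\kappa(s_+)=0,\qquad g_+(\xi)=k_{s_-}(\xi)[B+\xi]\ \text{ if }\kappa(s_-)=0 .
\end{equation}
Under \eqref{cond} both weights \eqref{w} are then defined. When two definitions apply, either may be used.

\begin{Theorem}\label{T1}
Let $M\ge N$ and assume \eqref{cond}. Then
\begin{gather}
Z_{M,N}=[\alpha]_N[\beta]_N\prod_{i=1}^{M-N}\kappa(s_+-2i\eta)\prod_{i=1}^M[2u_i]\;\frac{\det_{N\times N}\mathcal N}{\Delta(\xi)},\label{det1}\\
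\mathcal N_{jk}=\sum_{\e=\pm}\frac{w_\e(\xi_j)}{[2\e\xi_j]}\;e^{(N)}_k(\xi_j+\e\eta/2)\prod_{i=1}^MP_j^\e(u_i).\notag
\end{gather}
\end{Theorem}

\begin{Theorem}\label{T2}
Let $M\le N$ and $r=N-M$. Let $a$ and $b$ be two different $\mu$'s, labelled so that $a=\mu_1$ and $b=\mu_2$. Put $\rho(u)=\ell_1(u)[u+A][u-B]$. Then, for every $s$,
\begin{gather}
Z_{M,N}=[\alpha+r\eta]_M[\beta+r\eta]_M[\hf{b-a}]_r\prod_{j=1}^N[\hf{a+b}+\xi_j]\prod_{i=1}^M[2u_i]\;\frac{\det_{M\times M}\mathcal M}{\Delta(v)},\label{det2}\\
\mathcal M_{ik}=\frac{H_k(u_i)-H_k(-u_i-\eta)}{[2u_i+\eta]},\qquad H_k(u)=\rho(u)\,e_k^{(M)}(u)\prod_{j=1}^N[u+\eta\pm\xi_j].\notag
\end{gather}
If instead $a=b$ is a root and $M<N$, then $Z_{M,N}=0$.
\end{Theorem}

Appendix A proves Theorem \ref{T2}, and Theorem \ref{T1} when $a$ and $b$ are roots. The other cases of Theorem \ref{T1} are proved in the next subsection.

For $M=N$, Cauchy's determinant and \eqref{aff} rewrite $\det\mathcal N$, up to sign, as
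\[
\frac{\prod_{i,j}P_j^+(u_i)P_j^-(u_i)}{\Delta(v)}\;\det_{i,j}\Bigl(\sum_{\e=\pm}\frac{w_\e(\xi_j)}{[2\e\xi_j]\,P_j^{-\e}(u_i)}\Bigr).
\]
In the case \eqref{yang} we have $w_\e(\xi)=\ell_1(\xi)[B+\xi][\xi+\e\eta/2\pm\gamma]$ with $\gamma=(\mu_1+\mu_2+\eta)/2$. The matrix entry then collapses to
\[
\ell_1(\xi_j)[B+\xi_j][v_i\pm\gamma]\;\frac{[\eta]}{P_j^+(u_i)P_j^-(u_i)},
\]
which is the determinant of \cite{Y1,Y2}.

\subsection{Expansion for arbitrary heights}

For $n$ columns with parameters $\xi_1,\dots,\xi_n$ define
\begin{align*}
\Psi^-(\xi_1,\dots,\xi_n)&=\frac{\langle s_+;-\xi|\,\T_{[1]}(-\xi_1)\cdots\T_{[n]}(-\xi_n)\,|a;\xi\rangle}{\prod_{j<l}[\eta-\xi_l\pm\xi_j]},\\
\Psi^+(\xi_1,\dots,\xi_n)&=\frac{\langle b;\xi|\,\T_{[n]}(\xi_n)\cdots\T_{[1]}(\xi_1)\,|s_-;-\xi\rangle}{\prod_{j<l}[\eta+\xi_l\pm\xi_j]}.
\end{align*}
Given $\e\in\{\pm\}^N$, let $I=\{j:\e_j=-\}$ and $J=\{j:\e_j=+\}$, of sizes $n$ and $m$. Set
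\[
F_\e=\Psi^-(\xi_I)\,[\alpha+n\eta]_m\prod_{j\in J}[A+\xi_j],\qquad
G_\e=\Psi^+(\xi_J)\,[\beta+m\eta]_n\prod_{j\in I}[B+\xi_j].
\]

If $a$ is a root, we evaluate $\Psi^-$ from the right using \eqref{Em}. If $s_+$ is a root, we evaluate it from the left using \eqref{Ep}. In both cases each operator reverses the sign of one $\xi_j$, and $\Psi^-=[\alpha]_n\prod_jg_-(\xi_j)$. In the same way $\Psi^+=[\beta]_n\prod_jg_+(\xi_j)$ if $b$ or $s_-$ is a root. So \eqref{cond} implies
\begin{equation}\label{FG}
F_\e G_\e=[\alpha]_N[\beta]_N\prod_jw_{\e_j}(\xi_j).
\end{equation}

\begin{Proposition}\label{P1}
For $M\ge N$ and all $a,b,s$, the coefficients in \eqref{exp} are
\begin{equation}\label{ce}
c_\e=F_\e G_\e\;\frac{\Delta(\xi+\e\eta/2)}{\Delta(\xi)\prod_j[2\e_j\xi_j]}\;\prod_{i=1}^{M-N}\kappa(s_+-2i\eta).
\end{equation}
\end{Proposition}

\begin{proof}
By continuity we may take $s$ and $\xi$ generic. Giving $N$ of the $u_i$ the values $\e_j\xi_j$ isolates the term $\e$ in \eqref{exp}. By symmetry we may place the columns of $J$ in positions $1,\dots,m$.

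Give the $n$ bottom rows the values $-\xi_N,\dots,-\xi_{m+1}$. By \eqref{Rm} and \eqref{C1}, the columns $l=N,\dots,m+1$ are removed in turn. As in \eqref{top}, each meets the top wall in the factor $[B+\xi_l][\beta+(l-1)\eta]$. What remains is $\langle b|$ times the rows of $Z_{M-n,m}$, applied to a vector that does not depend on $b$.

Now give the $m$ top rows, from the top down, the values $\xi_m,\dots,\xi_1$. By \eqref{Rp} and \eqref{C2}, $\langle b|$ times these rows equals $\Psi^+(\xi_J)$ times a covector that does not depend on $b$. Thus $c_\e$ depends on $b$ only through the factor $G_\e$. Exchanging top and bottom, it depends on $a$ only through the factor $F_\e$.

Hence $c_\e=F_\e G_\e Y_\e$ with $Y_\e$ independent of $a$ and $b$. To find $Y_\e$, take $a$ and $b$ to be roots. Then \eqref{det1} is known from Appendix A. Expanding $\det\mathcal N$ by multilinearity in its rows and using \eqref{FG} gives \eqref{ce}.
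\end{proof}

Substituting \eqref{FG} in \eqref{ce} and resumming the determinant proves Theorem \ref{T1} in all cases.

\section{Necessary conditions for a determinant representation}

We say that $Z_{M,N}$ is of \emph{Tsuchiya type} if for every $\xi$ there are functions $f_1,\dots,f_M$ of one variable such that
\begin{equation}\label{type}
Z_{M,N}\,\Delta(v)=\det_{M\times M}\bigl(f_k(u_i)\bigr).
\end{equation}
The $f_k$ may depend in any way on $\xi$ and on all other parameters. The formulas of \cite{Tsu,Y1,Y2} and \eqref{det2} have this form. Property \eqref{type} amounts to Pl\"ucker relations, so it suffices to have it for generic $\xi$. We call $Z_{M,N}$ \emph{factorized} if it is a product of functions of the single variables $u_i$, zero included. A factorized $Z_{M,N}$ is trivially of Tsuchiya type.

\begin{Theorem}\label{T3}
Let $M\ge N\ge2$. Suppose the roots can be labelled so that
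\begin{equation}\label{gen}
[\mu_1+\mu_3+k\eta]\ne0\qquad(k=0,\pm1,\pm2),
\end{equation}
with $\mu_1,\mu_3$ on opposite sheets in the six-vertex model. Then $Z_{M,N}$ is of Tsuchiya type if and only if it is factorized or \eqref{cond} holds. It is not factorized if $K(0)\ne0$ and $[A][B][\alpha]_N[\beta]_N\prod_{i=1}^{M-N}\kappa(s_+-2i\eta)\ne0$.
\end{Theorem}

For each $\eta$, condition \eqref{gen} excludes only finitely many K-matrices, up to scalar factors and, in the six-vertex model, diagonal conjugation.

\begin{proof}
We may assume that the product of $\kappa$'s in \eqref{ce} is non-zero, since otherwise $Z_{M,N}=0$. Put $\psi(\e)=F_\e G_\e$.

\emph{Step 1: $Z_{M,N}$ is of Tsuchiya type if and only if $\psi$ is a product of functions of the single $\e_j$.} Take $\xi$ generic, and let $x_i=X(v_i)$ and $Y_j^\e=X(\xi_j+\e\eta/2)$. Use \eqref{aff} and the Cauchy--Vandermonde determinant. Up to non-zero factors that each depend on a single $u_i$ or a single pair $(\xi_j,\e_j)$, they give
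\[
\Delta(v)\,\Delta(\xi+\e\eta/2)\prod_iP_\e(u_i)\ \propto\
\det\Bigl(\frac1{x_i-Y_1^{\e_1}},\dots,\frac1{x_i-Y_N^{\e_N}},1,x_i,\dots,x_i^{M-N-1}\Bigr).
\]
The $M+N$ functions of $x$ that occur here are linearly independent. So \eqref{type} says that the multivector
\[
\omega=\sum_\e\psi(\e)\,\frac1{x-Y_1^{\e_1}}\wedge\dots\wedge\frac1{x-Y_N^{\e_N}}\wedge1\wedge\dots\wedge x^{M-N-1}
\]
is decomposable. This is clearly so if $\psi$ is a product. By \eqref{FG}, condition \eqref{cond} is therefore sufficient.

Conversely, let $\omega\neq0$ be decomposable, and choose $\e$ with $\psi(\e)\ne0$. Take the reduced basis of the corresponding subspace whose pivots are the factors of the term $\e$. Its other entries are ratios of coefficients of $\omega$. They vanish unless they link the two functions attached to the same $j$. Hence $\psi$ is a product.

\emph{Step 2: reduction to two columns.} Suppose $Z_{M,N}$ is of Tsuchiya type and not factorized. For generic $\xi$ the support of $\psi$ is a product set. It is invariant under permutations and has more than one element, so it is all of $\{\pm\}^N$. Fix generic $\xi_3,\dots,\xi_N$ and $\e_3=\dots=\e_N=+$. The relation $\psi(-,-)\psi(+,+)=\psi(-,+)\psi(+,-)$ takes the form
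\begin{equation}\label{plu}
\Psi^-(\xi_1,\xi_2)\,\Psi^+(\xi_1,\dots,\xi_N)=p_1(\xi_1)\,p_2(\xi_2)
\end{equation}
with non-zero meromorphic functions $p_1,p_2$.

By \eqref{V1}, $\Psi^-(\xi_1,\xi_2)=W/[\eta-\xi_1-\xi_2]$, where
\[
W=\ph_1(s_+-\xi_1)\ph_2(s_++\eta-\xi_2)\,K_1(-\xi_1)R_{12}(-\xi_1-\xi_2)K_2(-\xi_2)\,\phi_1(a-\eta+\xi_1)\phi_2(a+\xi_2)
\]
is entire. The numerator of $\Psi^+$ is also entire. So by \eqref{plu} every component of the zero set of $W$ is a line $\xi_1=\mathrm{const}$, a line $\xi_2=\mathrm{const}$, or part of
\begin{equation}\label{lines}
[\eta-\xi_1-\xi_2][\eta+\xi_2\pm\xi_1]=0 .
\end{equation}

\emph{Step 3: two evaluations of $W$.} On $\xi_1+\xi_2=0$ we have $R(0)=[\eta]\Pi$, so $W$ contains the scalar $K(-\xi_1)K(\xi_1)=k_{\mu_1}(\xi_1)k_{\mu_1}(-\xi_1)$. This vanishes at $\xi_1=z:=(\mu_1+\mu_3)/2$. By \eqref{gen}, the point $(z,-z)$ does not lie on \eqref{lines}. Hence $W$ vanishes on the whole line $\xi_1=z$ or on the whole line $\xi_2=-z$.

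On $\xi_1+\xi_2=\eta$ the R-matrix $R(-\eta)$ has rank one, and \eqref{K1} gives
\[
W=\pm[\eta][2\xi_1][2\xi_2]\,\kappa(a)\,\kappa(s_+).
\]
This must vanish at $(z,\eta-z)$ or at $(z+\eta,-z)$. By \eqref{gen}, $\kappa(a)\kappa(s_+)=0$. The mirror symmetry gives $\kappa(b)\kappa(s_-)=0$.

\emph{The last assertion.} Write $K(0)=k\cdot\mathrm{id}$. At $\xi=0$ we have $\psi(\e)=k^N[A]^N[B]^N[\alpha]_N[\beta]_N$. Under the stated conditions all $c_\e$ are thus generically non-zero. Then $Z_{M,N}$ does not vanish identically at $u_1=\xi_1$ or at $u_2=-\xi_1$. It vanishes when both hold, so it is not factorized.
\end{proof}

For $M<N$ the partition function may vanish for all $s$. Call $(M,N,a,b)$ \emph{degenerate} if there is an integer $l$ with $0\le l<N-M$ and $[\hf{b-a}+l\eta]=0$, such that either $l\ge M$ or one of $b,b+2\eta,\dots,b+2l\eta$ is a root.

\begin{Theorem}\label{T4}
Let $2\le M<N$ and $[2\eta][3\eta]\ne0$. If $(M,N,a,b)$ is degenerate, then $Z_{M,N}=0$. Otherwise, for all $s$ outside a discrete set, $Z_{M,N}$ is non-zero, and it is of Tsuchiya type if and only if $a$ and $b$ are both roots.
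\end{Theorem}

The proof is in Appendix B.

\section{Conclusions}

The determinant of \cite{Y1} extends to every rectangle, to every height of the side wall and to any two roots on the top and bottom, for both trigonometric and elliptic weights. It does not extend to arbitrary heights. For generic $K$, $\eta$ and $s$ and all $M,N\ge2$, a non-zero partition function is of Tsuchiya type exactly when $a$ and $b$ are roots. For $M\ge N$ the special values of $s$ are also settled, by \eqref{cond}.

We have not classified the discrete set of special $s$ when $M<N$, nor the K-matrices excluded by \eqref{gen}. Our converse theorems concern the form \eqref{type} and say nothing about determinants of other shapes.

\appendix
\section{Proof of the determinant representations when $a$ and $b$ are roots}

We use induction on $\min(M,N)$, starting from \eqref{init}. Let $M,N\ge1$ and let $\xi$ be generic. By Lemma \ref{L1}, $Z_{M,N}/[2u_1]\in\Theta_N$. By \eqref{rec} and symmetry, its values at the $2N\ge N+1$ points $u_1=\e\xi_j$ are determined by $Z_{M-1,N-1}$. This already proves the vanishing for $a=b$ and $M<N$.

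The proposed formulas are symmetric in the $u_i$ and in the $\xi_j$. It remains to check that they lie in the same space and satisfy \eqref{rec}.

\emph{Formula \eqref{det1}.} By multilinearity,
\[
\det\mathcal N=\sum_\e\Delta(\xi+\e\eta/2)\prod_j\frac{w_{\e_j}(\xi_j)}{[2\e_j\xi_j]}\prod_iP_\e(u_i),
\]
which lies in $\Theta_N$. At $u_1=u=\e_N\xi_N$ only one value of the last sign contributes, and $P_N^{\e_N}(u)=[2u][\eta]$. For $j<N$ and either value of $\e_j$,
\[
\frac{[\xi_N+\e_N\eta/2\pm(\xi_j+\e_j\eta/2)]\;P_j^{\e_j}(u)}{[\xi_N\pm\xi_j]}=\frac{P_j^+(u)P_j^-(u)}{[u\pm\xi_j]}=[u+\eta\pm\xi_j].
\]
This is \eqref{rec}.

\emph{Formula \eqref{det2}.} As a function of $v$, $H_k(v-\eta/2)$ is a linear combination of products of $2(M+N+1)$ brackets $[v+c]$. The shifts $c$ add up to $(M-N-1)\eta$ in $\rho$, to $-(M-1)\eta$ in $e_k^{(M)}$, and to $N\eta$ in the product over $j$. Their total is zero, so $H_k(v-\eta/2)$ has the quasi-periodicity of $[v]^{2(M+N+1)}$. Its odd part therefore vanishes at the half-periods, and $\mathcal M_{ik}\in\Theta_{M+N-1}$. By antisymmetry, $\det\mathcal M/\Delta(v)\in\Theta_N$ in each variable.

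Next, $\ell_2(u)=\ell_1(-u)$ gives $w_\e(\xi)=[\hf{a+b}+\xi]\,\rho(\e\xi)$. By multilinearity,
\[
\det\mathcal M=\sum_{\tilde u_i\in\{u_i,\,-u_i-\eta\}}\Delta(\tilde u)\prod_i\frac{\rho(\tilde u_i)\prod_j[\tilde u_i+\eta\pm\xi_j]}{[2\tilde u_i+\eta]}.
\]
At $u_M=u=\e\xi_N$ only $\tilde u_M=u$ contributes, with the factor $[\eta]\rho(u)\prod_{j<N}[u+\eta\pm\xi_j]$. For $i<M$ and either value of $\tilde u_i$,
\[
\frac{[u\pm\tilde u_i][\tilde u_i+\eta\pm\xi_N]}{[v\pm v_i]}=[u+\tilde u_i][\tilde u_i+\eta-u]=P_N^\e(u_i).
\]
This is again \eqref{rec}, and the induction is complete. \qed

\section{Proof of Theorem \ref{T4}}

\subsection*{A second recursive relation}

Let $N\ge2$, $u_1=u=-\xi_N$ and $\xi_{N-1}=u+\eta$. Apply \eqref{Rm} to $|a\rangle$. By \eqref{V1}, the first R-matrix of $\T_{[N]}$ gives the factor $[2u+2\eta]$ and leaves $\phi_{N-1}(t+u)\phi_N(t-u)$, where $t=a-(N-2)\eta$. The last R-matrix is $R(-\eta)$, and for vectors $w,x,y\in V$,
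\[
(w^\perp\otimes1)\,R(-\eta)\,(x\otimes y)=\pm[\eta]\,(x^\perp y)\,w .
\]
So the first $N-2$ columns are acted on by $\B_{N-2}(u|t)$. By \eqref{C1} this operator sends $|a\rangle$ to $[2u]\kappa(a)\prod_{j\le N-2}P_j^-(u)\,|a-2\eta\rangle$.

The last two columns now carry $\phi(t_1+\xi_{N-1})$ and $\phi(t_1-\eta+\xi_N)$, and they pass to the top by \eqref{C1}. Hence, for arbitrary heights,
\begin{multline}\label{rec2}
Z_{M,N}(a,b,s)=\pm\kappa(a)\,[\eta]^2[2u]^2[2u+2\eta]\,[\beta+(N-2)\eta]_2\prod_{j\le N-2}P_j^-(u)\\
\times\prod_{j=N-1}^{N}\Bigl([B+\xi_j]\prod_{i\ge2}P_j^-(u_i)\Bigr)\,Z_{M-1,N-2}(a-2\eta,b,s+\eta).
\end{multline}
Its mirror image holds at $u=\xi_N$, $\xi_{N-1}=-u-\eta$. It has $\kappa(b),\alpha,A,P^+$ in place of $\kappa(a),\beta,B,P^-$, and it ends in $Z_{M-1,N-2}(a,b+2\eta,s-\eta)$.

The following facts, and their mirror images, are immediate from the definition of degeneracy. Let $M\ge1$.
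\begin{itemize}
\item If $b$ is a root and $N\ge1$, then $(M,N,a,b)$ is degenerate if and only if $(M-1,N-1,a,b)$ is.
\item If $b$ is not a root and $N\ge2$, then $(M,N,a,b)$ is degenerate if and only if $(M-1,N-2,a,b+2\eta)$ is.
\end{itemize}

\subsection*{Vanishing and non-vanishing}

\begin{Lemma}\label{L2}
Let $M,N\ge0$. If $(M,N,a,b)$ is not degenerate and $s$ is generic, then $Z_{M,N}\not\equiv0$. If also $M,N\ge1$, then $Z_{M,N}|_{u_1=\xi_N}\not\equiv0$.
\end{Lemma}

\begin{proof}
We use induction on $M$. If $M=0$ or $N=0$, use \eqref{init}. Otherwise use \eqref{rec} if $b$ is a root, and the mirror image of \eqref{rec2} if $b$ is not a root and $N\ge2$. If $N=1$, then \eqref{Rp} and \eqref{C2} express the value at $u_1=\xi_1$ as a non-zero multiple of $\ph(b+\xi_1)K(\xi_1)\phi(s_--\xi_1)\,Z_{M-1,0}$. This is non-zero for generic $s$.
\end{proof}

\begin{Lemma}\label{L3}
If $(M,N,a,b)$ is degenerate, then $Z_{M,N}=0$.
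\end{Lemma}

\begin{proof}
It suffices to treat the eight-vertex model with generic $s$ and then take limits. We use induction on $M$, the case $M=0$ being \eqref{init}. By the induction hypothesis, the right sides of \eqref{rec2} and of its mirror image vanish.

Let $\Phi$ be the value of $Z_{M,N}$ at $u_i=\e_i\xi_i$, $1\le i\le M$, and let $j>M$. Then $\Phi$ vanishes at $\e_i\xi_j=-u_i-\eta$ by these two relations. It also vanishes at $\e_i\xi_j=u_i+\eta$. This is because in \eqref{Rm} and \eqref{Rp} the half of $\T_{[N]}$ next to the wall state produces the factor $[u_i+\eta-\e_i\xi_j]$, by \eqref{V1} and \eqref{V2}.

Under a shift by $\pi$ or $\pi\tau$, $R(u)$ acquires the multiplier of $[u+\eta/2]$ and is conjugated by $\sigma^z$ or $\sigma^x$. The vector $\phi$ is multiplied by a scalar and by the same Pauli matrix. The Pauli matrices cancel along a column. So, as a function of $\xi_j$, $\Phi$ has the quasi-periodicity of $[\hf{a+b}+\xi_j][\xi_j]^{2M}$. Therefore
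\[
\Phi=\Phi_0\prod_{j>M}\Bigl([\hf{a+b}+\xi_j]\prod_i[u_i+\eta\pm\xi_j]\Bigr),
\]
with $\Phi_0$ independent of $\xi_{M+1},\dots,\xi_N$.

At $\xi_N=-A$ the bottom vector of column $N$ equals $\phi(t_1+\eta+\xi_N)$, since $\phi$ is even. By \eqref{C1} and \eqref{top}, the column is removed with a factor containing $[B-A]=[\hf{b-a}+(N-M-1)\eta]$, and $s$ becomes $s+\eta$. Repeating this at $\xi_{N-k}=-A-k\eta$ for all $k<N-M$ produces the factor $[\hf{b-a}]_{N-M}=0$. Hence $\Phi_0=0$.

Finally, suppose that $Z_{M,N}$ vanishes whenever $k$ of the $u_i$ take values $\e_j\xi_j$ with distinct $j$. We have just proved this for $k=M$. Fix only $k-1$ of them. By Lemma \ref{L1}, in a further variable we obtain an element of $\Theta_N$ with $2(N-k+1)+(k-1)\ge N+1$ zeros, so it vanishes. Descending to $k=0$ gives $Z_{M,N}=0$.
\end{proof}

\subsection*{End of the proof}

Let $(M,N,a,b)$ be non-degenerate. If $a$ and $b$ are roots, they are different modulo periods, and Theorem \ref{T2} gives \eqref{type}. Otherwise we may assume by \eqref{mirror} that $a$ is not a root. Let $s$ be generic, and suppose that \eqref{type} holds. Write $\mathbf f=(f_1,\dots,f_M)$, and take $\xi$ generic on the hyperplane $\xi_1+\xi_2=\eta$.

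By \eqref{rec2} and Lemma \ref{L2}, $Z_{M,N}$ does not vanish identically at $u_1=-\xi_1$ or at $u_1=-\xi_2$. So $\mathbf f(-\xi_1)$ and $\mathbf f(-\xi_2)$ are non-zero, and the vectors $\mathbf f(u)$ span $\mathbb C^M$.

These two vectors are parallel, because $\Delta(v)=0$ at $(u_1,u_2)=(-\xi_1,-\xi_2)$. By Lemma \ref{L1}, $\mathbf f(\xi_j)$ is parallel to $\mathbf f(-\xi_j)$. Hence $\mathbf f(\xi_1)$ and $\mathbf f(\xi_2)$ are linearly dependent. Since $[v_2\pm v_1]=[2\eta][\xi_2-\xi_1]\ne0$ at $(u_1,u_2)=(\xi_1,\xi_2)$, we conclude that
\begin{equation}\label{contra}
Z_{M,N}|_{u_1=\xi_1,\;u_2=\xi_2}\equiv0\qquad\text{on }\ \xi_1+\xi_2=\eta .
\end{equation}

If $b$ is a root, apply \eqref{rec} at $u_1=\xi_1$. The factors that link columns $1$ and $2$ are $[\xi_1+\eta\pm\xi_2]=[2\eta][2\xi_1]$ and $P_1^+(\xi_2)=[\eta][2\eta-2\xi_1]$. They are non-zero, and the remaining factor $Z_{M-1,N-1}|_{u_2=\xi_2}$ is non-zero by Lemma \ref{L2}.

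If $b$ is not a root, recall that $N\ge3$. Set $\xi_3=-\eta-\xi_1$ and apply the mirror image of \eqref{rec2} at $u_1=\xi_1$. The linking factors are $P_1^+(\xi_2)$, $P_2^+(\xi_1)=[\eta][2\xi_1]$ and $P_3^+(\xi_2)=-[3\eta][2\xi_1]$. They are non-zero, and so is $Z_{M-1,N-2}|_{u_2=\xi_2}$, by Lemma \ref{L2}.

Both cases contradict \eqref{contra}. The argument only required finitely many non-zero analytic functions of $s$ not to vanish, so it applies to all $s$ outside a discrete set. \qed

\end{document}
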